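\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\st}{\mathop{\text{\normalfont s.t.}}}
\newcommand{\len}{\operatorname{len}}

\begin{document}

\title{Logarithmically Many Stages Suffice for\\ Diffusing-Horizon Model Predictive Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far the time grid of a model predictive controller can be coarsened. For constrained linear systems with convex costs, including linear programs, we formulate a coarse problem that is recursively feasible on every fixed grid. On an exponential grid with $O(\kappa^2\delta^{-2}\log N)$ stages, the closed loop satisfies the hard constraints and converges. Its cost is within a factor $1+O(\delta)$ of the optimal value of the full $N$-stage problem with constraints backed off by a factor $1+\delta$. Here $\kappa$ is a dimensionless gain. For a bank of stores and first-order lags with box constraints and separable costs it equals 4, whatever their number and time constants. The proof needs neither strong convexity nor decay of sensitivity. We also show that no grid certifies this accuracy with a smaller order of stages, and that the same lower bound holds for all move-blocking plans. In particular, equally spaced and full-then-sparse grids need $\Omega(N)$ stages. Time-varying prices are covered at the expense of a term that measures their variation.
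\end{abstract}

\section{Introduction}

Many plants must be sampled quickly although their slowest components evolve over thousands of samples. Model predictive control (MPC) of such plants leads to very long horizons, and a common remedy is to let the time step grow along the horizon \cite{tan,schroth}. Shin and Zavala \cite{shin} studied this design under the name \emph{diffusing-horizon MPC}. In their case study, 101 exponentially spaced stages replaced 10,080 uniform ones at the price of 3\% in closed-loop cost, while two other grids of the same size did far worse. They left open both a quantitative comparison of grids and the analysis of recursive feasibility and stability.

The accepted explanation for such results is exponential decay of sensitivity (EDS). This property is known under curvature and regularity conditions \cite{xu,na,saz,gruene,huang}, and it leads to regret bounds for MPC \cite{lin}. A version for linear programs (LPs), with constants that may deteriorate with the horizon, is proved in \cite{shin}. However, even uniform constants would not single out the exponential grid. The error bound of \cite{shin} is small only if the grid keeps full resolution over the decay length, and that length grows with the slowest closed-loop time constant. The decay estimate then gives no reason to resolve the rest of the horizon at all. In a multiscale problem, one wants to coarsen long before the sensitivity has decayed.

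A separate line of work addresses feasibility. Guarantees are available for move blocking \cite{cagienard,gondhalekar}, for a switch between two models with different steps \cite{bruedigam}, for multi-horizon schemes with step-dependent constraint tightening \cite{behrunani}, and for shift-invariant basis functions \cite{muehlebach}. Schroth et al.\ \cite{schroth} combine exponentially growing steps with model switching and list feasibility and stability guarantees as an open challenge. We know of no result that bounds the number of stages needed for a prescribed closed-loop accuracy in a constrained problem independently of its time constants.

In this work, we give such a bound and show that it is sharp. The mechanism is convexity together with time invariance.
\begin{itemize}
\item We modify the coarse problem of \cite{shin} so that it is recursively feasible and bounds the closed-loop cost on \emph{every} grid (Theorem~\ref{thm:closed}). The unmodified problem is a relaxation and can lose feasibility (Proposition~\ref{prop:agg}).
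\item With $h=\kappa/\delta$, an exponential grid with $O(h^2(1+\log_+(N/h^2)))$ stages loses only a factor $1+O(\delta)$ in closed loop (Theorem~\ref{thm:main}). Theorem~\ref{thm:tv} extends this to time-varying costs.
\item To certify this accuracy for all instances, a grid needs order $h^2$ stages in every octave of lead time beyond $h^2$, up to order $N$ (Theorem~\ref{thm:lower}). The exponential grid is therefore optimal up to a constant.
\end{itemize}
Several ingredients have classical antecedents. Convex invariance for an Euler step passes to shorter steps \cite{blanchini}, and our shift argument extends this observation to a whole nonuniform plan. The error feedback is that of tube MPC \cite{tube}, and the terminal conditions are those of \cite{mayne}. Replacing deterministic times by sums of memoryless ones is the randomization device of \cite{carr}. Averaging perturbed solutions of a convex problem is in the spirit of \cite{krylov}.

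Section~\ref{sec:setting} describes the problem and the gain $\kappa$. Section~\ref{sec:coarse} introduces the controller and proves its closed-loop properties. Section~\ref{sec:exp} establishes near-optimality on exponential grids. Section~\ref{sec:lower} proves the lower bound and compares the coarsening strategies of \cite{shin}.

\section{Problem Setting}\label{sec:setting}

\subsection{Notation}
We write $\I_{a:b}$ for the integers in $[a,b]$, $(s)_+=\max\{s,0\}$, and $\log_+s=(\log s)_+$. The Lebesgue measure of $S\subseteq\R$ is $\len(S)$. Sums and differences of sets are Minkowski sums and differences, so that $X-X=\{x-x':x,x'\in X\}$. The $i$th component of a vector $x$ is $x[i]$. A state--input pair is $z=(x,u)\in\R^{n_x}\times\R^{n_u}$, and
\[
f(z):=(A-I)x+Bu .
\]

\subsection{MPC Problem}
The plant is $x_{t+1}=Ax_t+Bu_t=x_t+f(z_t)$. A trajectory is \emph{admissible} if $z_t\in\cZ$ for all $t\ge0$, where $\cZ$ is compact and convex and contains the origin. The stage cost $\ell:\R^{n_x+n_u}\to[0,\infty)$ is convex. We fix a tolerance $\delta\in(0,1/2]$ and plan in the backed-off set $Z:=\cZ/(1+\delta)$. The projection of $Z$ on the state space is denoted by $X$. The benchmark is the full-resolution problem
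\begin{equation}\label{eq:full}
\begin{aligned}
V_N(x):=\min\;&\sum_{t=0}^{N-1}\ell(z_t)+V_f(x_N)\\
\st\;&x_0=x,\quad x_N\in X_f,\\
&x_{t+1}=x_t+f(z_t),\quad z_t\in Z,\quad t\in\I_{0:N-1}.
\end{aligned}
\end{equation}

\begin{assumption}[Terminal conditions]\label{ass:term}
The set $X_f$ is nonempty, compact and convex, and $V_f:\R^{n_x}\to[0,\infty)$ is convex. For each $x\in X_f$ there is an input $\mu(x)$ such that $z=(x,\mu(x))$ satisfies $z\in Z$, $x+f(z)\in X_f$, and $\ell(z)+V_f(x+f(z))\le V_f(x)$.
\end{assumption}

If $\ell(0)=0$, one may take $X_f=\{0\}$ and $V_f=0$. The back-off is also easy to quantify in that case. Let $V_N^{\cZ}$ be the value of the problem posed on $\cZ$. Dividing its trajectories by $1+\delta$, and rescaling its terminal ingredients accordingly, gives $V_N(x)\le V_N^{\cZ}((1+\delta)x)/(1+\delta)$.

When $V_N(x)<\infty$, we let $\{z_t^*\}_{t\ge0}$ be a solution of \eqref{eq:full}, continued by $\mu$ from time $N$ on. By Assumption~\ref{ass:term}, $z_t^*\in Z$ for all $t$, and
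\begin{equation}\label{eq:Cs}
x_s^*\in X_f,\qquad C_s:=\sum_{t<s}\ell(z_t^*)+V_f(x_s^*)\le V_N(x)\qquad(s\ge N).
\end{equation}

\subsection{The Gain}
Fix an exponent $p\ge1$, a norm $\|\cdot\|$ on $\R^{n_x}$, and a feedback matrix $F$. The choice $p=1$ suits LPs and $p=2$ suits quadratic costs. Define
\[
\Phi_0:=\begin{bmatrix}I\\0\end{bmatrix},\qquad
\Phi_j:=\begin{bmatrix}I\\F\end{bmatrix}(A+BF)^{j-1}(A-I)\quad(j\ge1),\qquad
|d|_\ell:=\sup_z\big(\ell(z+d)^{1/p}-\ell(z)^{1/p}\big).
\]
The matrices $\Phi_j$ describe the response of the plant to an error in the state at which $f$ is evaluated.

\begin{assumption}[Gain]\label{ass:gain}
There is a constant $\kappa\ge1$ such that
\begin{itemize}
\item[(a)] $\sum_{j=0}^t\Phi_j(X-X)\subseteq\kappa Z$ for all $t\ge0$;
\item[(b)] $\sum_t|d_t|_\ell^p\le\kappa^p\sum_t\|e_t\|^p$ for all sequences with $d_t=\sum_{j=0}^t\Phi_je_{t-j}$.
\end{itemize}
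\end{assumption}

For $F=0$, this is a form of the analyticity (Ritt) condition of discrete maximal regularity \cite{blunck}. Because of the factor $A-I$, slow modes do not make $\kappa$ large.

\begin{proposition}\label{prop:gain}
\begin{itemize}
\item[(a)] Let $A$ be diagonal with entries in $[0,1]$, and let $Z=X\times U$ with $X$ a box centered at the origin. Let $\ell(x,u)=\|x\|^p+\ell_u(u)$, with a weighted $p$-norm and a convex $\ell_u\ge0$. Then Assumption~\ref{ass:gain} holds with $F=0$ and $\kappa=4$, for all $B$, $U$ and $n_x$.
\item[(b)] Equip $\R^{n_x+n_u}$ with a norm. Suppose that $X$ lies in the ball of radius $r_X$, that $Z$ contains the ball of radius $r_Z$, and that $\ell^{1/p}$ is $G$-Lipschitz. Then one may take $\kappa=\max\{1,GS,2Sr_X/r_Z\}$, where $S:=\sum_j\|\Phi_j\|$. If $(A,B)$ is stabilizable, then $S<\infty$ for a suitable $F$.
\item[(c)] Suppose that the eigenvalues of $A$ lie in $[0,1]$ and that the entries of all powers of $A$ are at most $a$ in modulus. Then $S\le1+2an_x^3$ for $F=0$ and the maximum norms.
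\end{itemize}
\end{proposition}
\begin{proof}
(a) The input part of each $\Phi_j$ is zero. A state coordinate with diagonal entry $\alpha$ has the response $1,\,-(1-\alpha),\,-\alpha(1-\alpha),\ldots$, whose absolute sum is at most 2. Since $X-X=2X$, this gives Assumption~\ref{ass:gain}(a). Since $|(e,0)|_\ell\le\|e\|$, Young's convolution inequality in each coordinate gives Assumption~\ref{ass:gain}(b).

(b) This follows from the triangle inequality and Young's inequality. Any $F$ for which $A+BF$ is Schur stable makes $S$ finite.

(c) Let $s_j$ be a fixed entry of $A^{j+1}-A^j$. For $\lambda\ge0$, passing from $\{s_j\}$ to $\{s_{j+1}-\lambda s_j\}$ removes at most one sign change. This is clear for $\lambda=0$, and for $\lambda>0$ it follows by taking differences of $s_j/\lambda^j$. By the Cayley--Hamilton theorem, $n_x-1$ such operations produce a sequence with $s'_{j+1}=\lambda s'_j$, which has no sign change. Hence each entry of $A^j$ consists of at most $n_x$ monotone stretches in $j$, and its total variation is at most $2an_x$. Summing over the $n_x^2$ entries gives the claim.
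\end{proof}

\section{Coarsening with Closed-Loop Guarantees}\label{sec:coarse}

\subsection{Coarse Problem and Controller}
A \emph{grid} is a sequence of integers $0=M_0<\cdots<M_K$. Its $k$th \emph{block} is $\I_{M_k:M_{k+1}-1}$ and has length $L_k:=M_{k+1}-M_k$. Put
\[
\gamma:=\delta/\kappa,\qquad \rho:=\kappa^p\delta^{1-p}.
\]
The coarse problem is
\begin{equation}\label{eq:coarse}
\begin{aligned}
W(x):=\min\;&\sum_{k=0}^{K-1}L_k\big(\ell(\zeta_k)+\rho\|e_k\|^p\big)+V_f(\xi_K)\\
\st\;&\xi_0=x,\quad\xi_K\in X_f,\\
&\xi_{k+1}=\xi_k+L_kf(\zeta_k),\quad\zeta_k=(y_k,\upsilon_k)\in Z,\\
&e_k=\xi_k-y_k\in\gamma(X-X),\quad k\in\I_{0:K-1}.
\end{aligned}
\end{equation}
We call a feasible point of \eqref{eq:coarse} a \emph{plan} from $x$. The problem is convex and banded, and has $O(K(n_x+n_u))$ variables. It is an LP if $p=1$ and all sets, costs and norms are polyhedral.

Setting $e_k=0$ would give the forward Euler method with step $L_k$, which is unstable on modes that are fast compared with $L_k$. The \emph{gap} $e_k$ removes this obstruction by allowing $f$ to be evaluated slightly away from $\xi_k$.

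The controller keeps a vector $w_t$, with $w_0=0$. At time $t$ it solves \eqref{eq:coarse} from $x_t-w_t$ and uses the first stage of the solution:
\begin{equation}\label{eq:ctrl}
u_t=\upsilon_0+Fw_t,\qquad w_{t+1}=(A+BF)w_t+(A-I)e_0 .
\end{equation}
The same grid of lead times is used at every step.

\subsection{Recursive Feasibility}

\begin{theorem}\label{thm:closed}
Let Assumptions~\ref{ass:term} and~\ref{ass:gain} hold, and take any grid. If $W(x_0)<\infty$, then the controller \eqref{eq:ctrl} is defined for all $t\ge0$, the closed-loop trajectory is admissible, and
\[
\sum_{t=0}^\infty\ell(z_t)\le(1+\delta)^{p-1}W(x_0).
\]
\end{theorem}

The usual shift argument is not available, because a plan shifted by one sample no longer lies on the grid. The following lemma replaces it by moving each stage a fraction $1/L_k$ of the way toward the next one.

\begin{lemma}\label{lem:shift}
Given a plan, set $\zeta_K:=(\xi_K,\mu(\xi_K))$ and $e_K:=0$, and define
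\[
\xi_k':=\xi_k+f(\zeta_k)\quad(k\in\I_{0:K}),\qquad
\zeta_k':=\Big(1-\frac1{L_k}\Big)\zeta_k+\frac1{L_k}\zeta_{k+1}\quad(k\in\I_{0:K-1}).
\]
This is a plan from $\xi_0+f(\zeta_0)$. Its cost is lower than that of the given plan by at least $\ell(\zeta_0)+\rho\|e_0\|^p$.
\end{lemma}
\begin{proof}
Since $f$ is linear,
\[
\xi'_{k+1}-\xi'_k=L_kf(\zeta_k)+f(\zeta_{k+1})-f(\zeta_k)=L_kf(\zeta'_k).
\]
For $k<K$, the dynamics give $\xi_k'=(1-1/L_k)\xi_k+\xi_{k+1}/L_k$. Hence $e_k'=(1-1/L_k)e_k+e_{k+1}/L_k$. The constraints on $\zeta_k'$ and $e_k'$ follow by convexity, and $\xi_K'\in X_f$ by Assumption~\ref{ass:term}.

Write $\hat\ell_k:=\ell(\zeta_k)+\rho\|e_k\|^p$. By convexity, the new cost is at most
\[
\sum_{k<K}\big((L_k-1)\hat\ell_k+\hat\ell_{k+1}\big)+V_f(\xi'_K)
=\sum_{k<K}L_k\hat\ell_k-\hat\ell_0+\ell(\zeta_K)+V_f(\xi_K').
\]
The last two terms add up to at most $V_f(\xi_K)$.
\end{proof}

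\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $\bar x_t:=x_t-w_t$, and let $\bar\zeta_t$ and $\bar e_t$ be the first-stage entries of the plan computed at time $t$. Substituting \eqref{eq:ctrl} into the plant gives $\bar x_{t+1}=\bar x_t+f(\bar\zeta_t)$. By Lemma~\ref{lem:shift} and induction, all the problems are feasible and
\[
W(\bar x_{t+1})\le W(\bar x_t)-\ell(\bar\zeta_t)-\rho\|\bar e_t\|^p .
\]
Minimizers exist by compactness. Since $W\ge0$, we obtain
\begin{equation}\label{eq:nominal}
\sum_t\big(\ell(\bar\zeta_t)+\rho\|\bar e_t\|^p\big)\le W(x_0).
\end{equation}

The true trajectory is $z_t=\bar\zeta_t+d_t$, where
\[
d_t=(\bar e_t+w_t,\;Fw_t)=\sum_{j=0}^t\Phi_j\bar e_{t-j}.
\]
Assumption~\ref{ass:gain}(a) gives $d_t\in\gamma\kappa Z=\delta Z$, so that $z_t\in(1+\delta)Z=\cZ$.

For $a,b\ge0$, convexity of the $p$th power gives $(a+b)^p\le(1+\delta)^{p-1}(a^p+\delta^{1-p}b^p)$. Therefore
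\[
\ell(z_t)\le(1+\delta)^{p-1}\big(\ell(\bar\zeta_t)+\delta^{1-p}|d_t|_\ell^p\big).
\]
Summing over $t$ and using Assumption~\ref{ass:gain}(b) and \eqref{eq:nominal} completes the proof.
\end{proof}

\subsection{Relation to Algebraic Coarsening}\label{ssec:agg}
Lemma~\ref{lem:shift} can be read as one step of a random clock that leaves stage $k$ with probability $1/L_k$. Let $\tau_0=0$, and let the increments $\tau_{k+1}-\tau_k$ be independent geometric random variables on $\{1,2,\ldots\}$ with means $L_k$. Put $\pi_s(k):=\Prob(\tau_k\le s<\tau_{k+1})$. Then
\begin{equation}\label{eq:clock}
\sum_{s\ge0}\pi_s(k)=L_k,\qquad \Prob(\tau_{k+1}=s+1)=\frac{\pi_s(k)}{L_k},\qquad
\E\tau_k=M_k,\qquad\operatorname{Var}\tau_k=\sum_{j<k}L_j(L_j-1).
\end{equation}

The scheme of \cite{shin}, with zero prior guess, holds $z_t$ constant on each block and sums the constraints over the block. Write $\zeta_k=(y_k,\upsilon_k)$ for the constant value and $\xi_{k+1}:=y_k+f(\zeta_k)$. In our setting the scheme becomes
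\begin{equation}\label{eq:agg}
\begin{aligned}
\underline W(x):=\min\;&\sum_{k<K}L_k\ell(\zeta_k)\\
\st\;&\xi_0=x,\quad\xi_{k+1}=\xi_k+L_kf(\zeta_k)=y_k+f(\zeta_k),\quad\zeta_k\in\cZ .
\end{aligned}
\end{equation}
It evaluates $f$ at the end of each block, whereas \eqref{eq:coarse} evaluates it near the beginning. This difference reverses the sign of the error.

\begin{proposition}\label{prop:agg}
\begin{itemize}
\item[(a)] On every grid, $\underline W(x)\le\sum_{t\ge0}\ell(z_t)$ for each admissible trajectory from $x$.
\item[(b)] On every grid with $L_0=1$ and some $L_k\ge2$, there is a system for which \eqref{eq:agg} is feasible at time 0 and infeasible at time 1.
\end{itemize}
\end{proposition}
\begin{proof}
Given a bounded trajectory, set $\xi_k:=\E x_{\tau_k}$ and $\zeta_k:=\sum_s\pi_s(k)z_s/L_k$. Then $\xi_{k+1}-\xi_k=\sum_s\pi_s(k)f(z_s)=L_kf(\zeta_k)$. By \eqref{eq:clock}, we also have $\xi_{k+1}=\sum_s\pi_s(k)x_{s+1}/L_k=y_k+f(\zeta_k)$. Part (a) now follows from Jensen's inequality and $\sum_k\pi_s(k)\le1$.

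For (b), let $k\ge1$ be the first index with $L_k\ge2$. Let $A$ be the shift register on $\R^{k+1}$ that moves $x[i]$ to position $i+1$, and let $B=0$. Impose $\|z\|_\infty\le1$ and $|x[k+1]|\le1/2$, and start from the first unit vector. The last coordinate of the free response equals 1 at time $k$ and vanishes otherwise. In the averages constructed above, this coordinate is at most $1/L_k\le1/2$, so \eqref{eq:agg} is feasible. One step later, the first $k$ stages reproduce $x_1,\ldots,x_k$ exactly, and $x_k$ violates the constraint.
\end{proof}

Thus $\underline W(x)$ and $(1+\delta)^{p-1}W(x)$ enclose both the closed-loop cost and the infinite-horizon optimum. Any grid can be assessed a posteriori by solving two small problems.

\section{Near-Optimality of the Exponential Grid}\label{sec:exp}

\subsection{Time-Invariant Costs}

\begin{definition}\label{def:diff}
Let $\theta:=\gamma/4=\delta/(4\kappa)$. A grid is \emph{diffusing for horizon $N$} if $M_K\ge2N$ and $L_k\le\max\{1,\theta^2M_k\}$ for all $k\in\I_{0:K-1}$.
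\end{definition}

The standard example is $L_k=\max\{1,\lfloor\theta^2M_k\rfloor\}$, stopped as soon as $M_K\ge2N$. It begins with at most $\lceil2/\theta^2\rceil$ unit blocks. After that, each block multiplies $M_k$ by at least $1+\theta^2/2\ge\exp(\theta^2/3)$. Consequently,
\begin{equation}\label{eq:K}
K\le48\,\frac{\kappa^2}{\delta^2}\Big(1+\log_+\frac{\delta^2N}{16\kappa^2}\Big).
\end{equation}
The next theorem is the main result of the paper.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:term} and~\ref{ass:gain} hold, and let the grid be diffusing for horizon $N$. If $V_N(x_0)<\infty$, then
\begin{equation}\label{eq:WV}
W(x_0)\le V_N(x_0)+\delta\sum_{t\ge0}\|x_t^*\|^p .
\end{equation}
Suppose in addition that $\ell(x,u)\ge\|x\|^p$ for all $(x,u)$. Then the controller \eqref{eq:ctrl} is recursively feasible, the closed-loop trajectory is admissible, and
\[
\sum_{t=0}^\infty\|x_t\|^p\le\sum_{t=0}^\infty\ell(z_t)\le(1+\delta)^pV_N(x_0).
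\]
In particular, $x_t\to0$, and the origin is stable whenever $V_N(x)\to0$ as $x\to0$.
\end{theorem}

An optimal trajectory need not be smooth, so sampling it on the grid does not yield a plan. We average it instead over a random dilation of time. Let $\Theta$ be uniform on $[1-\theta,1+\theta]$, and note that $\theta\le1/8$. For real $r\ge0$, define
\[
a_k(r):=\Prob(\Theta M_k\le r<\Theta M_k+1),\qquad
b_k(r):=\frac1{L_k}\Prob(\Theta M_k\le r<\Theta M_{k+1}).
\]
Here $k\in\I_{0:K}$ for $a_k$ and $k\in\I_{0:K-1}$ for $b_k$. Both are probability densities, because $\E\Theta=1$. Let $a_{k,t}$ and $b_{k,t}$ be their integrals over $[t,t+1)$.

\begin{lemma}\label{lem:weights}
On a diffusing grid, the following hold for all $k$ and $t$ for which they are defined:
\begin{gather}
\sum_{j<k}L_jb_{j,t}=\sum_{s>t}a_{k,s},\label{eq:ident}\\
\sum_{s\ge0}|a_{k,s}-b_{k,s}|\le\gamma,\qquad\sum_{j<K}L_j|a_{j,t}-b_{j,t}|\le\gamma.\label{eq:schur}
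\end{gather}
\end{lemma}
\begin{proof}
For every $v\ge0$,
\[
\len\big([0,v)\cap[t,t+1)\big)=\len\big([v,v+1)\cap[t+1,\infty)\big).
\]
Taking $v=\Theta M_k$ and averaging gives \eqref{eq:ident}. For \eqref{eq:schur}, we treat unit blocks and long blocks separately.

\emph{Unit blocks.} If $L_k=1$, then $|a_k(r)-b_k(r)|$ is at most the probability that $r$ lies between $\Theta M_k+\Theta$ and $\Theta M_k+1$. This interval has length $|\Theta-1|$, whose mean is $\theta/2$. Hence the first sum in \eqref{eq:schur} is at most $\theta/2$.

For fixed $\Theta$, the intervals of different unit blocks are translates by multiples of $\Theta\ge7/8$ and have length at most $1/8$. At most two of them meet $[t,t+1)$. Thus unit blocks contribute at most $\theta$ to the second sum.

\emph{Long blocks.} Let $L=L_k\ge2$, $M=M_k$ and $M'=M+L$, so that $L\le\theta^2M$. Call $[(1-\theta)M',(1+\theta)M]$ the core of the block, and call $(1-\theta)[M,M')$ and $(1+\theta)[M,M')$ its edges. Off the core and the edges, both densities vanish almost everywhere.

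For $r$ in the core, the events that define $a_k$ and $b_k$ restrict $\Theta$ to subintervals of $[1-\theta,1+\theta]$. For $a_k$ this uses $(1-\theta)L\ge1$. Since $|r/M'-1|\le\theta$ on the core, we get
\[
a_k(r)=\frac1{2\theta M},\qquad b_k(r)=\frac r{2\theta MM'},\qquad|a_k(r)-b_k(r)|\le\frac1{2M}.
\]
On the edges, the same expressions are upper bounds, so both densities are at most $(1+\theta)/(2\theta M)$. The core has length at most $2\theta M$, and the edges have total length $2L$. Hence
\[
\int|a_k-b_k|\,dr\le\theta+\frac{(1+\theta)L}{\theta M}\le\theta(2+\theta)\le\gamma .
\]

Now fix $r>0$ and sum $L_k|a_k(r)-b_k(r)|$ over the long blocks. The point $r$ lies in at most one left edge and one right edge, and each of these contributes at most $\theta(1+\theta)/2$. If $r$ lies in the core of block $k$, then $[M_k,M_{k+1}]\subseteq[r/(1+\theta),r/(1-\theta)]$. These blocks therefore contribute at most
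\[
\frac{1+\theta}{2r}\cdot\frac{2\theta r}{1-\theta^2}=\frac\theta{1-\theta}.
\]
The total over long blocks is below $3\theta$. Integrating over $[t,t+1)$ and adding the unit blocks gives the bound $4\theta=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\begin{equation}\label{eq:plan}
\xi_k:=\sum_ta_{k,t}x_t^*,\qquad\zeta_k:=\sum_tb_{k,t}z_t^* .
\end{equation}
We first check that this is a plan. Since $x_s^*=x_0+\sum_{t<s}f(z_t^*)$, identity \eqref{eq:ident} gives $\xi_k=x_0+\sum_{j<k}L_jf(\zeta_j)$. Thus the initial condition and the dynamics hold exactly. Convexity gives $\zeta_k\in Z$. Since $\Theta M_K\ge N$, the weights $a_{K,s}$ are supported on $s\ge N$, and so $\xi_K\in X_f$ by \eqref{eq:Cs}.

The gap is $e_k=\sum_t(a_{k,t}-b_{k,t})x_t^*$. Its positive and negative coefficients have the same total mass, which is at most $\gamma/2$ by \eqref{eq:schur}. Hence $e_k\in\gamma(X-X)$.

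We next bound the cost. By Jensen's inequality, \eqref{eq:ident} and \eqref{eq:Cs},
\begin{equation}\label{eq:jensen}
\sum_{k<K}L_k\ell(\zeta_k)+V_f(\xi_K)\le\sum_{k<K}\sum_tL_kb_{k,t}\ell(z_t^*)+\sum_sa_{K,s}V_f(x_s^*)=\sum_sa_{K,s}C_s\le V_N(x_0).
\end{equation}
H\"older's inequality and the two bounds in \eqref{eq:schur} give
\begin{equation}\label{eq:gapcost}
\sum_{k<K}L_k\|e_k\|^p\le\gamma^{p-1}\sum_{k<K}\sum_tL_k|a_{k,t}-b_{k,t}|\,\|x_t^*\|^p\le\gamma^p\sum_t\|x_t^*\|^p .
\end{equation}
Since $\rho\gamma^p=\delta$, this proves \eqref{eq:WV}.

If $\ell(x,u)\ge\|x\|^p$, then $\sum_t\|x_t^*\|^p\le V_N(x_0)$ by \eqref{eq:Cs}. Hence $W(x_0)\le(1+\delta)V_N(x_0)$, and Theorem~\ref{thm:closed} gives the remaining claims.
\end{proof}

The proof shows where the exponential grid comes from. A relative timing error $\theta$ can be tolerated at every lead time. A step of relative size $\theta^2$ is small enough to resolve a trajectory that has been smoothed to that extent. No time constant enters either requirement.

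\subsection{Time-Varying Costs}
Let $p=1$, and replace $\ell$ by convex costs $\ell_t:\R^{n_x+n_u}\to\R$. We assume that they are uniformly bounded on $Z$ and that $\ell_t\ge0$ for $t\ge N$; earlier costs may be negative. Assumption~\ref{ass:term} is required for every $\ell_t$, with the same $X_f$, $V_f$ and $\mu$. In Assumption~\ref{ass:gain}, we take $|d|_\ell:=\sup_{t,z}(\ell_t(z+d)-\ell_t(z))$.

At time $t$, the controller replaces the term $L_k\ell(\zeta_k)$ in \eqref{eq:coarse} by
\[
\sum_{s\ge0}\pi_s(k)\,\ell_{t+s}(\zeta_k),
\]
with $\pi_s(k)$ as in Section~\ref{ssec:agg}. For linear costs, this is a linear cost with smoothed prices. Let $W_t$ be the resulting value function, and put $\nu_t:=\max_{z\in Z}|\ell_{t+1}(z)-\ell_t(z)|$.

\begin{theorem}\label{thm:tv}
In this setting, let the grid be diffusing for horizon $N$, and let $V_N(x_0)<\infty$. Then the controller is recursively feasible, the closed-loop trajectory is admissible, and
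\[
\sum_{t\ge0}\ell_t(z_t)\le V_N(x_0)+\delta\sum_{t\ge0}\Big(\|x_t^*\|+\frac{t+1}{2\kappa}\,\nu_t\Big).
\]
\end{theorem}
\begin{proof}
The feasibility parts of the previous proofs do not involve the costs, so only the cost estimates have to be repeated.

\emph{Descent.} Write $\hat\ell_{t,k}:=\ell_t(\zeta_k)+\rho\|e_k\|$. By \eqref{eq:clock}, the cost of a plan at time $t$ is $\sum_{s\ge0}\sum_{k<K}\pi_s(k)\hat\ell_{t+s,k}+V_f(\xi_K)$. The clock satisfies
\[
\pi_{s+1}(k)=(1-1/L_k)\pi_s(k)+\pi_s(k-1)/L_{k-1},
\]
where the last term is absent for $k=0$. By convexity, the shifted plan of Lemma~\ref{lem:shift} therefore costs, at time $t+1$, at most
\[
\sum_{s\ge1}\sum_{k<K}\pi_s(k)\hat\ell_{t+s,k}+\sum_{s\ge1}\Prob(\tau_K=s)\big(\ell_{t+s}(\zeta_K)+V_f(\xi_K')\big).
\]
The second sum is at most $V_f(\xi_K)$, so the cost drops by at least $\hat\ell_{t,0}$. Since $W_t\ge0$ for $t\ge N$, the proof of Theorem~\ref{thm:closed} gives $\sum_t\ell_t(z_t)\le W_0(x_0)$.

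\emph{Initial cost.} We use the plan \eqref{eq:plan}. Its gap penalty is bounded by \eqref{eq:gapcost}. Let $I_k$ and $J_k$ be independent random times with laws $\pi_\cdot(k)/L_k$ and $b_{k,\cdot}$. By Jensen's inequality, the stage costs add up to at most $\sum_kL_k\E\,\ell_{I_k}(z^*_{J_k})$. With $\ell_{J_k}$ in place of $\ell_{I_k}$, the calculation \eqref{eq:jensen} applies. This replacement changes the sum by at most $\sum_{m\ge1}\nu_{m-1}\Omega_m$, where
\[
\Omega_m:=\sum_{k<K}L_k\,\Prob\big(\min\{I_k,J_k\}<m\le\max\{I_k,J_k\}\big).
\]
It remains to prove that $\Omega_m\le2\theta m$.

Let $j\in\I_{0:K}$ be the largest index with $M_j\le m$. For $k<j$, bound the probability by $\Prob(I_k\ge m)+\Prob(J_k\ge m)$. For $k\ge j$, bound it by $\Prob(I_k<m)+\Prob(J_k<m)$. The definitions of $\pi_s(k)$ and $b_k$ then give
\[
\Omega_m\le\E(\tau_j-m)_++\E(\Theta M_j-m)_++\mathbf 1_{\{j<K\}}\big(\E(m-\tau_j)_++\E(m-\Theta M_j)_+\big).
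\]
If $j<K$, then $0\le m-M_j\le L_j-1\le\theta^2m$. Moreover, $\operatorname{Var}\tau_j\le\theta^2M_j^2$ by \eqref{eq:clock} and Definition~\ref{def:diff}. In all cases,
\[
\Omega_m\le\E|\tau_j-M_j|+M_j\,\E|\Theta-1|+2\theta^2m\le\big(\tfrac32\theta+2\theta^2\big)m\le2\theta m .\qedhere
\]
\end{proof}

For a typical economic problem, take $X_f=\{0\}$, $V_f=0$, $\mu(0)=0$ and $\ell_t(0)=0$, and let $\ell_t=\ell_N$ for $t\ge N$. The excess cost divided by $N$ is then at most $\delta(\max_{x\in X}\|x\|+\sum_{t<N}\nu_t)$. Loads that are enforced through penalties can be included in $\ell_t$. Recursive feasibility survives arbitrary revisions of the cost forecast.

The bound is not useful for rapidly oscillating data. If such data are periodic, one can instead treat a whole period as one stage and move the origin to an admissible periodic trajectory. The results then apply to this lifted system, with its own gain.

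\section{Comparison of Coarsening Strategies}\label{sec:lower}

\subsection{A Lower Bound for Every Grid}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $\kappa\ge4$, $\delta\in(0,1/2]$ and $h:=\kappa/\delta$, and let $T$ be a multiple of 8 with $h^2\le T\le N$. There are an LP instance and a state $x_0$ with $V_N(x_0)<\infty$ such that:
\begin{itemize}
\item $n_x=n_u=3$, $A=B=I$, $p=1$, and $\ell(x,u)\ge\|x\|$;
\item Assumptions~\ref{ass:term} and~\ref{ass:gain} hold with gain $\kappa$.
\end{itemize}
Moreover, for every grid with $M_K\ge N$ in which at most $ch^2$ blocks meet the window $\I_{T/8:T/4-1}$:
\begin{itemize}
\item[(a)] every admissible trajectory from $x_0$ whose input is constant on each block costs more than $(1+\delta)V_N(x_0)$;
\item[(b)] $W(x_0)>(1+\delta)V_N(x_0)$.
\end{itemize}
\end{theorem}
\begin{proof}
We take $c=10^{-11}$ and make no attempt to optimize it.

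\emph{The instance.} Write $x=(m,q)$ and $u=(u^m,u^q)$ in $\R\times\R^2$, and identify $\R^2$ with $\mathbb C$. We use $\|\cdot\|$ for the maximum norm of the real coordinates and $|\cdot|$ for the modulus. Set $\beta:=h/(40T)$, and choose $\omega$ so that $\lambda:=\mathrm e^{\mathrm i\omega}-1$ has modulus $\beta$. Let
\begin{gather*}
Z:=\{\|x\|\le1,\ |u^m|\le1/T,\ \|u^q\|\le1\},\qquad X_f:=\{0\},\qquad V_f:=0,\\
\ell(x,u):=\|x\|+\Lambda\big(\|u^q-\lambda q\|-1/T\big)_+,\qquad\Lambda:=\frac\kappa{2\beta}=20\delta T .
\end{gather*}
With $F=0$, only $\Phi_0$ is nonzero. We have $(X-X)\times\{0\}\subseteq2Z$, and $\ell$ is Lipschitz in $x$ with constant $1+\sqrt2\beta\Lambda\le\kappa$. Hence both assumptions hold.

Start from $m_0=q_0=1$. The trajectory $m_t=(1-t/T)_+$, $q_t=m_t\mathrm e^{\mathrm i\omega t}$ is feasible for \eqref{eq:full} and pays no penalty. Thus $V_N(x_0)\le(T+1)/2$.

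\emph{The grid.} Define the nondecreasing function
\[
\varphi(L):=\frac{\beta L}{16}\min\{1,\beta(L-1)\}.
\]
The blocks cut the window into $n\le ch^2$ pieces, with lengths $L_1',\ldots,L_n'$ that sum to $T/8$. Since $n\ge1$, we have $h\ge c^{-1/2}$. The pieces longer than $T/(16n)$ have total length at least $T/16$. Each of them satisfies $L_i'-1\ge T/(32n)$, because $T/(16n)\ge1/(16c)\ge2$. Therefore
\begin{equation}\label{eq:phi}
\sum_i\varphi(L_i')\ge\frac{\beta T}{256}\min\Big\{1,\frac{\beta T}{32n}\Big\}=\frac h{10240}\min\Big\{1,\frac h{1280n}\Big\}>3 .
\end{equation}

\emph{Proof of (a).} Suppose that such a trajectory costs at most $(1+\delta)V_N(x_0)$. Put $r_t:=u_t^q-\lambda q_t$ and $P:=\sum_t(\|r_t\|-1/T)_+$. Admissibility gives $m_t\ge1-(1+\delta)t/T$, so that
\[
\sum_t\|x_t\|\ge\frac{T}{2(1+\delta)}\ge\frac{(1-\delta)T}2 .
\]
It follows that $\Lambda P\le\delta T+(1+\delta)/2\le2\delta T$, and hence $P\le1/10$. Consequently,
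\begin{equation}\label{eq:budget}
\sum_{t<T/4}|r_t|\le\sqrt2\big(\tfrac14+\tfrac1{10}\big)<\tfrac12 .
\end{equation}
Since $q_{t+1}=\mathrm e^{\mathrm i\omega}q_t+r_t$, we also have $|q_t|>1/2$ for $t\le T/4$.

Consider a piece of length $L$, on which $u^q$ has a constant value $\upsilon$. If $|r_t|\ge\beta/4$ throughout the piece, then the sum of $|r_t|$ over the piece is at least $\beta L/4\ge\varphi(L)$. Otherwise $|\upsilon|\ge\beta|q_t|-|r_t|\ge\beta/4$ for some $t$ in the piece. On the piece, $r_{t+1}-r_t=-\lambda\upsilon$. Pairing the first time with the last, the second with the second last, and so on, gives
\[
\sum|r_t|\ge\beta|\upsilon|\lfloor L^2/4\rfloor\ge\beta^2L(L-1)/16\ge\varphi(L).
\]
Summing over the pieces and using \eqref{eq:phi} contradicts \eqref{eq:budget}.

\emph{Proof of (b).} Suppose that a plan costs at most $(1+\delta)V_N(x_0)$. Since $\rho=\kappa$ and $\ell$ is $\kappa$-Lipschitz in $x$, its cost is at least $\sum_kL_k\ell(\xi_k,\upsilon_k)$. Also $\xi_k^m\ge1-M_k/T$ and $M_K\ge T$, so that $\sum_kL_k\|\xi_k\|\ge T/2$. Put $r_k:=\upsilon_k^q-\lambda\xi_k^q$. As in part (a), we obtain $\sum_kL_k(\|r_k\|-1/T)_+\le1/10$.

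The dynamics read $\xi_{k+1}^q=(1+L_k\lambda)\xi_k^q+L_kr_k$. Since $\operatorname{Re}\lambda=-\beta^2/2$, we have $|1+L\lambda|^2=1+\beta^2L(L-1)$. The inequality $\sqrt{1+v}\ge1+\min\{v,\sqrt v\}/3$ for $v\ge0$ then gives $|1+L\lambda|\ge1+2\varphi(L)$. Therefore
\[
|\xi_{k+1}^q|\ge\big(1+2\varphi(L_k)\big)|\xi_k^q|-L_k|r_k| .
\]
Let $j$ be the last block that meets the window, so that $M_j<T/4$. As in \eqref{eq:budget}, $\sum_{k<j}L_k|r_k|<1/2$, and so $|\xi_k^q|>1/2$ for $k\le j$. Summing the last display over $k\le j$ gives
\[
|\xi_{j+1}^q|>\tfrac12+\sum_{k\le j}\varphi(L_k)-\sqrt2\,L_j/T .
\]
The constraints imply $|\xi^q_{j+1}|\le\sqrt2(1+2\gamma)<2$. Hence
\[
\sum_{k\le j}\varphi(L_k)<\tfrac32+\sqrt2\,L_j/T .
\]
If $L_j\le T$, this contradicts \eqref{eq:phi}. If $L_j>T$, then $\beta(L_j-1)\ge h/40\ge1$, so that $\varphi(L_j)=(h/640)L_j/T>3L_j/T$. This is again a contradiction.
\end{proof}

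\subsection{Consequences for the Standard Grids}
Let $\kappa\ge4$, $ch^2\ge4$ and $N\ge4h^2$. Call a grid with $M_K\ge N$ \emph{accurate} if $W\le(1+\delta)V_N$ for all instances with $p=1$, gain $\kappa$ and $\ell(x,u)\ge\|x\|$.

Let $T_0\le2h^2$ be the first multiple of 8 that is at least $h^2$. The windows for $T=T_0,2T_0,4T_0,\ldots\le N$ are disjoint. By Theorem~\ref{thm:lower}, an accurate grid has at least $ch^2/2$ points in each of them, so that
\[
K\ge\frac c2\,h^2\log_2\frac N{2h^2}.
\]
Together with \eqref{eq:K} and Theorem~\ref{thm:main}, this shows that the smallest accurate grid has
\[
K\asymp\frac{\kappa^2}{\delta^2}\log\frac{\delta^2N}{\kappa^2}
\]
stages, with absolute implied constants. The three strategies of \cite{shin} compare as follows.
\begin{itemize}
\item \emph{Equal spacing.} If all blocks have length at least $L$, then at most $h^2/(4L)+2$ of them meet the window of $T_0$. Accuracy forces $L<1/(2c)$, and hence $K=\Omega(N)$.
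\item \emph{Full-then-sparse.} This grid has $K-1$ unit blocks followed by one long block. For the largest permitted $T$, the window lies inside the long block unless $K>T/8$. Again $K=\Omega(N)$.
\item \emph{Diffusing horizon.} Stretched to cover $2N$ samples, the grid of \cite{shin} is $M_k=\max\{k,\lfloor g^k\rfloor-1\}$ with $g=(2N+1)^{1/K}$. Suppose that $g-1\le\theta^2/4$. A block with $L_k\ge2$ has $(g-1)g^k>1$, and hence $L_k<2(g-1)g^k\le4(g-1)M_k\le\theta^2M_k$. The grid therefore satisfies Definition~\ref{def:diff}, and $K=O(h^2\log N)$ stages suffice.
\end{itemize}
By Theorem~\ref{thm:lower}(a), the same lower bounds apply to move-blocking plans.

\section{Conclusions}
We have shown that a constrained linear system with convex costs can be controlled near-optimally with a number of stages that is logarithmic in the horizon. The controller is recursively feasible on a fixed grid, and the system enters the stage count only through a dimensionless gain. Among all grids, the exponential one certifies a given accuracy with the fewest stages, up to a constant.

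The results have several limits. The dynamics and hard constraints are time-invariant, the plant model is exact, and time-varying costs incur a variation term. The lower bound concerns planned costs and block-constant inputs. It does not exclude a better realized closed-loop cost, or a better dependence on $\delta$ for higher-order input parametrizations. Our constants are conservative and we report no numerical experiments; in practice, the two-sided bound of Section~\ref{ssec:agg} is the natural tool for choosing a grid. Extensions to time-varying hard constraints and to scenario trees are left open.

\end{document}
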